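\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\barK}{\overline K}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}

\title{The Hasse principle and weak approximation for singular cubic 3--folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A singular cubic threefold $X$ that is not a cone becomes rational as soon as
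one of its singular points is defined over the ground field. Over a number
field $K$ the interesting case is therefore that where $\Gal_K$ moves all the
singular points. Suppose that these are isolated, and that there are $d$ of them,
so that $d\le10$. There is a $K$--point if $3\nmid d$ (Coray \cite{C}), and the
Hasse principle holds if $d=3$ (Colliot-Th\'el\`ene and Salberger \cite{CTS}) or
$d=6$ (Coray, Lewis, Shepherd-Barron and Swinnerton-Dyer \cite{CLSS}). For $d=9$,
Shepherd-Barron \cite{SB} proved that the Brauer--Manin obstruction to the Hasse
principle is the only one, without deciding whether it ever occurs. He proved
the corresponding statement for weak approximation when $d=10$, and when $d=9$
under a restriction on the Galois action.

We show first that \emph{the Hasse principle is false when $d=9$}. For a family
of 9--nodal cubics it is equivalent to the Hasse norm principle for an extension
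with group $(\Z/3)^2$ (Theorem \ref{norm}). This gives infinitely many
geometrically distinct counterexamples over every number field (Corollary
\ref{many}). One over $\Q$ is
\begin{equation}\label{ex}
t^3+17u^3+578v^3+102r^3+867s^3+51t(uv-3rs)=0
\end{equation}
(Proposition \ref{explicit}). We know of no earlier counterexample among
geometrically integral cubic threefolds that are not cones.

We also show that the Brauer--Manin obstruction is the only one to both the
Hasse principle and weak approximation on \emph{every} 9--nodal cubic threefold
(Theorem \ref{nine}). More generally (Theorem \ref{all}), this is true of every
geometrically integral singular cubic threefold that is not a cone, whether or
not its singularities are isolated, with the possible exception of one 6--nodal
family. The members of that family have affine equations
\[
y^2=N_{L/K}(x)+\Tr_{L/K}(ax^2+bx)+c,
\]
where $L$ is a cubic field and $a\in L$ is not a square. They always have
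$K$--points, but we have not been able to settle weak approximation on them.
In higher dimensions the exception disappears: Theorem \ref{higher} covers all
geometrically integral non-conical cubic hypersurfaces of dimension at least 4
that are singular in codimension at most 3.

For nine nodes we descend to the cubic 7--folds introduced in \cite{SB}. The
new point is that such a 7--fold contains a $K$--line whenever it has a
$K$--point, so that Harari's fibration method applies whatever the Galois action.
The other case that needs a new idea is that of four conjugate singular points.
There a line exists over a cubic extension of $K$, and we come back down to $K$
by a construction that produces a fourth point of $X$ from three given ones.

\section{Cubics that contain a line}

Throughout, $K$ is a number field, and a \emph{cubic} is a geometrically integral
cubic hypersurface of dimension at least 2 that is not a cone. A variety $V$ over
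$K$, with a rationally connected smooth projective model $\tV$, \emph{satisfies}
(BM) if $\tV(K)$ is dense in $\tV(\A_K)^{\Br}$. Since $\Br\tV$ is finite modulo
constants, this depends only on the stable birational class of $V$. A cubic with
a singular $K$--point is $K$--rational, and so satisfies (BM). We use the
following known results.

\begin{enumerate}
\item[(A)] Over a field $k$ of characteristic zero, a cubic with a point over a
quadratic extension has a $k$--point (join the point to its conjugate). A cubic
with a $k$--point is $k$--unirational \cite{K}, so its $k$--points are Zariski
dense. In particular, solubility over $K$ or $K_v$ is the same for a cubic
and for its smooth models.

\item[(B)] A cubic with a Galois--stable set of three singular points satisfies
the Hasse principle and (BM) \cite{CTS}.

\item[(C)] A conic bundle over $\PP^1_K$ with at most five degenerate geometric
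fibres satisfies (BM). See \cite{CT,SS}, and the summary in the introduction of
\cite{BMS}.

\item[(D)] Let $f:V\to\PP^m$ be a dominant morphism of smooth projective varieties
whose generic fibre is geometrically rational. Suppose either that $f$ has a
rational section, or that $m=1$ and every fibre has a geometrically integral
component of multiplicity one. If the fibres over the $K$--points of a dense open
set satisfy (BM), then so does $V$. See \cite[Th\'eor\`emes 4.2.1, 4.3.1]{H1} and
\cite{H3}.

\item[(E)] Let $U$ be a smooth variety with a rationally connected model and
$W\to U$ a torsor under a torus $S$. If the twists of $W$ by all the elements of
$H^1(K,S)$ satisfy (BM), then so does $U$ \cite[Corollaire 2.2]{HW}.
\end{enumerate}

The next result is essentially Harari's \cite{H1,H2}. We give the proof because
we need it with no hypothesis on the singularities.

\begin{proposition}\label{line}
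A cubic $X\subset\PP^n$ that contains a $K$--line $\ell$ satisfies \textup{(BM)}.
\end{proposition}

\begin{proof}
We may assume that $X$ has no singular $K$--point. Then $\ell\not\subset\Sing X$.
Also $\dim\Sing X\le n-3$: a general plane section of $X$ has at most one singular
point, so the $(n-2)$--dimensional part of $\Sing X$, if there were one, would be
a linear space defined over $K$.

The planes $\Pi_w\supset\ell$, for $w\in\PP^{n-2}$, cut $X$ in $\ell+C_w$, where
$C_w$ is a conic. We claim that the general $C_w$ is smooth. By Bertini's theorem
on the blow--up of $\ell$, it is smooth away from $\Sing X$. A general $\Pi_w$
meets $\Sing X$ only in the finite set $\ell\cap\Sing X$. At each point of this
set $X$ has multiplicity 2, hence so does $X\cap\Pi_w$, and $C_w$ is smooth there
too.

The diagonal entries of the matrix of $C_w$ have degrees $1,1,3$ in $w$, and its
determinant is a non-zero quintic. So (C) applies to the conic bundle over any
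$K$--line in $\PP^{n-2}$ on which this quintic is non-zero. This settles the case
$n=3$.

For $n>3$, choose $w_0\in\PP^{n-2}(K)$ with $C_{w_0}$ smooth, and
$P\in\ell(K)-C_{w_0}$. The fibres of the projection from $\Pi_{w_0}$ to
$\PP^{n-3}$ are the surfaces $X\cap\Lambda$, where $\Lambda\supset\Pi_{w_0}$ is a
3--space. The general one is birational to the conic bundle over a line through
$w_0$. All are smooth at $P$, since $X\cap\Pi_{w_0}$ is. So $P$ gives a rational
section, and (D) applies.
\end{proof}

The lines on a general 6--nodal cubic threefold form two planes and a cubic
surface; this goes back to C.~Segre (see \cite{HT}). The following lemma
constructs, rationally, a line of the third family from a point.

\begin{lemma}\label{six}
Let $X\subset\PP^n$ be a cubic, $\Sigma$ a Galois--stable set of six singular
points and $P\in X(K)$. Suppose that these seven points span a $\PP^4$ and that
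any five of them are independent. Then $X$ contains a $K$--line.
\end{lemma}

\begin{proof}
There is a unique rational normal quartic through the seven points. It is defined
over $K$ and contains $P$, so it has a parametrization $p(t)$ over $K$ by
polynomials of degree at most 4. We can suppose that none of the seven points is
at $t=\infty$. Let $f(t)$ be the sextic that defines $\Sigma$ and $\Phi$ the
equation of $X$. The polynomial $\Phi(p(t))$ has degree at most 12, six double
zeros and one further zero, so it vanishes.

Put $B(t,t')=\nabla\Phi(p(t))\cdot p(t')$, of bidegree at most $(8,4)$. It is
divisible by $f(t)$. On the diagonal $t'=t$ we have $B=3\Phi(p(t))=0$ and
$\partial B/\partial t'=\frac d{dt}\Phi(p(t))=0$. Hence
$B=f(t)(t-t')^2Q(t')$, where $Q\in K[t']$ and $\deg Q\le2$. Therefore
\begin{equation}\label{secant}
\Phi\big(\lambda p(t)+\mu p(t')\big)=
\lambda\mu(t-t')^2\big(\lambda f(t)Q(t')+\mu f(t')Q(t)\big).
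\end{equation}
If $Q=0$, every secant line lies in $X$. Otherwise regard $Q$ as a binary
quadratic form, and choose the coordinate $t$ so that its zeros are also finite.
If they are distinct, the secant through them is a $K$--line in $X$. If $t$ is a
double zero, put $t'=t+\epsilon$, $\mu=\beta/\epsilon$ and $\lambda=\alpha-\mu$.
The right side of (\ref{secant}) is $O(\epsilon)$, so that
$\Phi(\alpha p(t)+\beta p'(t))=0$ for all $\alpha,\beta$. The tangent line at $t$
is then a $K$--line in $X$.
\end{proof}

\section{Torsors over a 9--nodal cubic}

Let $X$ be a cubic threefold over $K$ with nine nodes. By \cite[\S3]{SB},
$X\otimes\barK$ is a hyperplane section of the Perazzo cubic
$x_1x_2x_3=y_1y_2y_3$, and it contains exactly nine planes, given by $x_i=y_j=0$.
The hyperplane contains no coordinate point, since there the tangent cone would
have rank at most 2. After rescaling, $X\otimes\barK$ is thus given by
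\begin{equation}\label{normal}
\textstyle\sum x_i+\sum y_j=0,\qquad a_1x_1x_2x_3+a_2y_1y_2y_3=0,\qquad a_1a_2\ne0.
\end{equation}

\begin{lemma}\label{form}
There are \'etale algebras $K\subset F\subset L$, with $F$ of rank $2$ over $K$ and
$L$ of rank $3$ over $F$, and $a\in F^*$, such that $X$ is defined in $\PP(L)$ by
\[
\Tr_{L/K}(x)=\Tr_{F/K}\big(aN_{L/F}(x)\big)=0.
\]
\end{lemma}

\begin{proof}
Two of the nine planes meet in a line exactly when they have the same $i$ or the
same $j$. So the hyperplanes that cut $X$ in three planes are the six given by
$x_i=0$ or $y_j=0$, and $\Gal_K$ permutes them, preserving their partition into
two triples. The linear relation between the six forms is unique up to a scalar,
so it determines the forms up to a common factor. By Hilbert's Theorem 90 this
factor can be chosen so that $\Gal_K$ permutes the forms themselves. Let $L$ and
$F$ correspond to the set of forms and the set of triples. The products
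$\prod x_i$ and $\prod y_j$ are linearly independent on $\PP^4$, so an equation of
$X$ over $K$ has coefficients $(a_1,a_2)\in F^*$.
\end{proof}

Given any such $F\subset L$, let $M$ be the \'etale algebra of rank 9 that
corresponds to the set of pairs $(i,j)$. The elements of $M\otimes\barK$ are
$3\times3$ arrays $(z_{ij})$, with entrywise multiplication. The Galois group acts
on the positions by permuting rows, permuting columns and transposing. As in
\cite[\S2]{SB}, define $\nu:M\to L$ by
\[
x_i=z_{i1}z_{i2}z_{i3},\qquad y_j=z_{1j}z_{2j}z_{3j}.
\]
For $b\in L^*$ let $Z_b\subset\PP(M)=\PP^8$ be given by $\Tr_{L/K}(b\,\nu(z))=0$.
Over $\barK$ its equation is
\[
\textstyle\sum_i b_i\,z_{i1}z_{i2}z_{i3}+\sum_j b'_j\,z_{1j}z_{2j}z_{3j}=0,
\]
with all six coefficients non-zero. The first part of the next result is in
\cite[\S4]{SB}.

\begin{proposition}\label{sevenfold}
\begin{enumerate}
\item[(i)] $Z_b$ is a cubic and satisfies the Hasse principle.
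\item[(ii)] If $Z_b$ has a $K$--point, then it contains a $K$--line.
\item[(iii)] $Z_b$ satisfies \textup{(BM)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The equation is linear in $z_{11}$. The coefficient of $z_{11}$ is a quadric
of rank 4 that does not divide the remaining terms (put $z_{12}=z_{21}=0$). So
$Z_b$ is geometrically integral. The nine partial derivatives involve disjoint
sets of monomials, so $Z_b$ is not a cone.

Each monomial in these derivatives is the product of two entries in one row or
one column. So every array whose support lies in that of a permutation matrix
$e_\pi$, $\pi\in S_3$, is a singular point. The Galois group permutes the six
$e_\pi$ and preserves their partition by sign. So, over an extension of degree at
most 2, the three even ones form a stable set. Now use (B) and (A).

(ii) By (A) there is a $K$--point of $Z_b$ represented by some $P\in M^*$. The only
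linear relation between the $e_\pi$ is $\sum\operatorname{sgn}(\pi)e_\pi=0$. So they
span a 5--dimensional space $\Lambda$ defined over $K$, and any five of them are
independent. Choose $m\in\Lambda(K)$ with no zero entry and outside the span of
any four of the $e_\pi$. Multiplication by $P/m\in M^*$ is a linear automorphism of
$\PP(M)$ over $K$. It takes $m$ to $P$, and it preserves supports, so it takes the
$e_\pi$ to singular points of $Z_b$. Lemma \ref{six} applies to these seven points.

(iii) If $Z_b$ is not everywhere locally soluble there is nothing to prove.
Otherwise use (i), (ii) and Proposition \ref{line}.
\end{proof}

\begin{theorem}\label{nine}
Every $9$--nodal cubic threefold over $K$ satisfies \textup{(BM)}.
\end{theorem}

\begin{proof}
We may assume that $X$ is everywhere locally soluble. In the notation of Lemma
\ref{form}, let $Y\subset R_{L/K}\Gm$ be defined by $\Tr_{F/K}(aN_{L/F}(x))=0$. The
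same equation defines a cubic fourfold in $\PP(L)$ that contains $X$. Over an
extension of degree at most 2, three of the coordinate points form a stable set
of singular points on it. So, by (B) and (A), its $K$--points are dense, and
$Y(K)\ne\emptyset$.

Now $Y$ is a torsor under the torus $T$ defined by $\prod x_i=\prod y_j$, and there
is an exact sequence
\[
1\to S\to R_{M/K}\Gm\xrightarrow{\ \nu\ }T\to1.
\]
Over $\barK$, the group $S$ consists of the arrays whose row and column products
are all 1. Such an array is freely determined by a $2\times2$ block, so $S$ is a
torus. For each $b\in Y(K)$, the map $z\mapsto b\,\nu(z)$ is an $S$--torsor over
$Y$. The coboundary $T(K)\to H^1(K,S)$ is surjective, by Hilbert's Theorem 90.
So every twist of one of these torsors is another of them.

Let $U\subset Y$ be defined by $\Tr_{L/K}(x)=0$. It is a smooth dense open subset of
the affine cone over $X$, and its inverse image under $z\mapsto b\,\nu(z)$ is a
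dense open subset of the affine cone over $Z_b$. By Proposition \ref{sevenfold}
and (E), $U$ satisfies (BM), and so $X$ does.
\end{proof}

\section{The Hasse principle}

Let $L_1,L_2$ be distinct cyclic cubic extensions of $K$. Put $E=L_1L_2$, and let
$L_3,L_4$ be the other two cubic extensions of $K$ in $E$. For $c\in K^*$, $c\ne1$,
define $X_c\subset\PP(L_1\oplus L_2)$ by
\[
\Tr_{L_1/K}(x)=\Tr_{L_2/K}(y),\qquad N_{L_1/K}(x)=cN_{L_2/K}(y).
\]
At a singular point the six products $x_ix_k$, $cy_jy_l$ ($i\ne k$, $j\ne l$) are
equal. If they were non-zero, all six coordinates would be equal and $c$ would be
1. So the singular points are the nine where just one $x_i$ and one $y_j$ are
non-zero. They are conjugate nodes.

Call a place $v$ of $K$ \emph{balanced} if $L_1\otimes K_v\cong L_2\otimes K_v$, or,
equivalently, if $v$ splits in $L_3$ or $L_4$. Archimedean places are balanced.
Call the other places \emph{mixed}. We impose the condition
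\begin{equation}\label{hyp}
\text{at every mixed place, $E/K$ is unramified and $c$ is a unit.}\tag{$*$}
\end{equation}
Then every decomposition group in $\Gal(E/K)$ has order at most 3. Each mixed place
splits in one of $L_1,L_2$ and is inert in the other.

\begin{lemma}\label{scale}
Assume \textup{(\ref{hyp})}, and let $(x,y)$ represent a $K$--point of $X_c$. Then there
is $\lambda\in K^*$ such that $\lambda x\in N_{E/L_1}(E^*)$ and
$\lambda y\in N_{E/L_2}(E^*)$.
\end{lemma}

\begin{proof}
Both $x$ and $y$ are non-zero. Let $v$ be mixed, say inert in $L_1$ and split in
$L_2$. Put $m=v(x)$ and write $y=(y_1,y_2,y_3)\in K_v^3$. The equations give
\[
v(y_1)+v(y_2)+v(y_3)=3m,\qquad v(y_1+y_2+y_3)\ge m.
\]
Put $\mu_v=\min v(y_j)$. If $\mu_v=m$, all the $v(y_j)$ are equal. Otherwise
$\mu_v<m$, so the minimum is attained twice and the third valuation is
$3m-2\mu_v$. In both cases $v(y_j)\equiv\mu_v\pmod3$ for all $j$. If instead $v$
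splits in $L_1$, define $\mu_v$ in the same way from the components of $x$. Almost
all the $\mu_v$ are zero.

The balanced primes generate the class group of $K$. Indeed, let $H$ be the class
field of the subgroup that they generate. Every prime that splits in $L_3$ or in
$L_4$ splits in $H$, so $H\subset L_3\cap L_4=K$ by Chebotarev's theorem. Hence
there is $\lambda\in K^*$ with $v(\lambda)=-\mu_v$ for every mixed $v$.

A place of $L_2$ splits in $E$ unless it lies over a mixed place that splits in
$L_2$. At such a place $E/L_2$ is unramified and the valuation of $\lambda y$ is
divisible by 3. So $\lambda y$ is everywhere locally a norm from the cyclic
extension $E/L_2$, and is a global norm by Hasse's norm theorem. The same applies
to $\lambda x$.
\end{proof}

\begin{theorem}\label{norm}
Assume \textup{(\ref{hyp})}.
\begin{enumerate}
\item[(i)] $X_c(K_v)\ne\emptyset$ if and only if $c$ is a norm from $E\otimes K_v$.
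\item[(ii)] $X_c(K)\ne\emptyset$ if and only if $c$ is a norm from $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) At a mixed place both conditions hold. For $c$ is a unit and $E/K$ is
unramified, while if $v$ splits in $L_2$, say, then $x=0$, $y=(1,-1,0)$ is a point.

At a balanced place identify both $L_i\otimes K_v$ with one algebra $B$. Then
$E\otimes K_v\cong B^3$ has the same norms as $B$. If $c=N(g)$ with $g\in B$, take
$y\ne0$ with $\Tr((g-1)y)=0$, and $x=gy$. Conversely, if $B$ is split then $c$ is a
norm, and if $B$ is a field then any point gives $c=N(x/y)$.

(ii) Given a $K$--point, Lemma \ref{scale} gives $\lambda x=N_{E/L_1}(\xi)$ and
$\lambda y=N_{E/L_2}(\eta)$. Then $c=N_{E/K}(\xi/\eta)$.

Conversely, suppose that $c=N_{E/K}(g)$, and consider the equation in $z\in E$
\begin{equation}\label{Zg}
\Tr_{L_1/K}N_{E/L_1}(gz)=\Tr_{L_2/K}N_{E/L_2}(z).
\end{equation}
A non-zero solution gives the point $(N_{E/L_1}(gz),N_{E/L_2}(z))$ of $X_c$. The
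equation defines the cubic $Z_b$ for $L=L_1\times L_2$, $M=E$ and
$b=(N_{E/L_1}(g),-1)$. By Proposition \ref{sevenfold} it is enough to solve it
locally.

At a balanced place the decomposition group is trivial, or is generated by an
element that permutes both the rows and the columns cyclically. So it fixes a
permutation matrix, and this is a $K_v$--point. At a mixed place that splits in
$L_2$, we have $E\otimes K_v=B^3$ with $B=L_1\otimes K_v$, and
\[
N_{E/L_1}(z_1,z_2,z_3)=z_1z_2z_3,\qquad N_{E/L_2}(z_1,z_2,z_3)=(Nz_1,Nz_2,Nz_3).
\]
So both sides of (\ref{Zg}) vanish at $z=(1,-1,0)$. If the place splits in $L_1$,
take $gz=(1,-1,0)$ in the same way.
\end{proof}

\begin{corollary}\label{many}
Over every number field $K$ there are infinitely many $9$--nodal cubic threefolds,
pairwise non-isomorphic over $\barK$, that violate the Hasse principle.
\end{corollary}

\begin{proof}
Choose a rational prime $p\equiv1\pmod3$ that is unramified in $K$. Choose another,
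$q$, that is unramified in $K$ and splits completely in
$\Q(\zeta_{3p},\sqrt[3]p)$. Then each is a cube modulo the other. Let $L_3$ and
$L_4$ be the composites of $K$ with the cubic subfields of $\Q(\zeta_p)$ and
$\Q(\zeta_q)$, let $E=L_3L_4$, and let $L_1,L_2$ be the other two cubic extensions
in $E$. The places that ramify in one of $L_3,L_4$ split in the other. So they are
balanced, and all decomposition groups $G_v\subset G=\Gal(E/K)$ are cyclic.

By Tate's theorem \cite[\S11.4]{T}, the group of everywhere local norms from $E$
modulo global norms is dual to the kernel of
$H^3(G,\Z)\to\prod H^3(G_v,\Z)$. Here this kernel is $H^3(G,\Z)=\Z/3$. So some
$c_0\in K^*$ is a norm everywhere locally but not globally.

There is a fractional ideal $\mathfrak A$ of $E$ such that $c_0N(\mathfrak A)$
involves no mixed prime, because $c_0$ is a local norm. The class of
$\mathfrak A^{-1}$ contains infinitely many primes $\mathfrak P$ lying over places
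that split completely in $E$; such places are balanced. Write
$\mathfrak A\mathfrak P=(z)$ and put $c=c_0N_{E/K}(z)$. Then (\ref{hyp}) holds, and
$X_c$ violates the Hasse principle by Theorem \ref{norm}. Varying $\mathfrak P$
gives infinitely many $c$. The proof of Lemma \ref{form} shows that
$X_c\otimes\barK$ determines the pair $\{c,1/c\}$.
\end{proof}

\begin{proposition}\label{explicit}
The cubic threefold \textup{(\ref{ex})} has nine conjugate nodes. It has smooth points
over every completion of $\Q$, but no rational point.
\end{proposition}

\begin{proof}
Put
\[
x=t-u\sqrt[3]{34}-v\sqrt[3]{34^2},\qquad y=t+r\sqrt[3]{68}+s\sqrt[3]{578}.
\]
These have the same trace, and
\begin{align*}
N(x)&=t^3-34u^3-1156v^3-102tuv,\\
N(y)&=t^3+68r^3+578s^3-102trs.
\end{align*}
The left side of (\ref{ex}) is $\frac12(3N(y)-N(x))$. So over $K=\Q(\omega)$, where
$\omega^2+\omega+1=0$, our cubic is $X_3$ for $L_1=K(\sqrt[3]{34})$ and
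$L_2=K(\sqrt[3]{68})$. Here $L_3=K(\alpha)$, with $\alpha^3=2$, and
$L_4=K(\sqrt[3]{17})$.

Since 17 is a cube in $\Q_2$ and $\Q_3$, and 2 is a cube in $\Q_{17}$, the places
over $2,3,17$ are balanced. So (\ref{hyp}) holds. Moreover 3 is everywhere locally
a norm from $E$. Over 2 and 3 this is because $3=N_{L_3/K}(1+\alpha)$ and $E/L_3$
splits. Over 17 it is a cube, and elsewhere it is a unit and $E/K$ is unramified.
By Theorem \ref{norm} and (A), it remains to show that $3\notin N_{E/K}(E^*)$.

Suppose that $3=N_{E/K}(z)$, and let $\sigma$ generate $\Gal(L_3/K)$. By Hilbert's
Theorem 90,
\[
N_{E/L_3}(z)=(1+\alpha)\,\sigma(\tau)/\tau\quad\text{for some }\tau\in L_3^*.
\]
For a place $w$ of $L_3$, write $[\,\cdot\,]_w\in\Gal(E/L_3)\cong\Z/3$ for the norm
residue symbol. As $E/K$ is abelian, $[\sigma\tau]_{\sigma w}=[\tau]_w$. Hence
\begin{equation}\label{diff}
[1+\alpha]_w=[\tau]_w-[\tau]_{\sigma^{-1}w}.
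\end{equation}

A place $w$ fixed by $\sigma$ splits in $E$, since the decomposition groups have
order at most 3. So $[\tau]_w=0$ there. If $w\nmid17$, then $[1+\alpha]_w=0$, because
$E/L_3$ splits over 2 and 3 and is otherwise unramified at $w$. So $[\tau]_w$ is
constant on each orbit of three such places, and the orbit contributes $0$ to
$\sum_w[\tau]_w$. The prime 17 is inert in $K$ and has three places $w_0,w_1,w_2$ of
$L_3$ over it. Reciprocity now gives $\sum_i[\tau]_{w_i}=0$. Together with
(\ref{diff}) this shows that the three symbols $[1+\alpha]_{w_i}$ are equal.

But $E/L_3$ is totally and tamely ramified at $w_i$, so a unit is a local norm
exactly when its residue in $\F_{289}$ is a cube. As $8^3\equiv2\pmod{17}$, the
residues of $1+\alpha$ are $9$, $1+8\omega$ and $1+8\omega^2$. The first is a cube,
as is every element of $\F_{17}$. The second is $(2-\omega)/2$, and
\[
(2-\omega)^3=1-18\omega\equiv1-\omega,\qquad
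(2-\omega)^{96}\equiv(-3\omega)^{16}\equiv\omega\pmod{17}.
\]
So it is not a cube, a contradiction.
\end{proof}

By Theorem \ref{nine}, all these counterexamples are explained by the
Brauer--Manin obstruction.

\section{Weak approximation on the other singular cubics}

\begin{lemma}\label{retract}
Let $\psi:W\to V$ be a morphism of smooth varieties with rationally connected
models, and put $k=K(V)$. Suppose that the generic point of $V$, regarded as a
$k((s))$--point, lifts to $W$. If $W$ satisfies \textup{(BM)}, then so does $V$.
\end{lemma}

\begin{proof}
Extend $\psi$ to smooth projective models $\tW\to\tV$. The generic fibre is proper
over $k$ and has a $k((s))$--point, so it has a $k$--point. Thus there is a rational
section, which becomes a morphism $\sigma:\tV'\to\tW$ on some smooth projective
birational modification $\tV'\to\tV$. Any point of $\tV(\A_K)^{\Br}$ can be
approximated by the image of a point of $\tV'(\A_K)^{\Br}$. Under $\sigma$ the
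latter goes into $\tW(\A_K)^{\Br}$. Approximate it there by a $K$--point, and apply
$\psi$.
\end{proof}

The birational model used in the next proof appears in \cite{CTZ}. Residual
intersection with lines is used in \cite{Ti} to carry weak approximation down a
quadratic extension of function fields. Here we need an analogue for a cubic
extension.

\begin{proposition}\label{four}
A cubic threefold $X$ with a Galois orbit of four singular points that span a
hyperplane satisfies \textup{(BM)}.
\end{proposition}

\begin{proof}
Let $A$ be the quartic field of definition of one of the points. Identify the
complement of the hyperplane with $R_{A/K}\A^1$, with conjugate coordinates
$u_1,\dots,u_4$, so that the four points are the coordinate points at infinity.
The affine equation of $X$ then has degree at most 1 in each $u_i$. Its cubic part
is $\sum_i\gamma_i\prod_{j\ne i}u_j$ with $\gamma\in A^*$. After replacing $u$ by
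$\gamma u$, we can take this to be the elementary symmetric function $e_3(u)$.

The surface $e_3=0$ at infinity contains the three lines $u_i+u_j=u_k+u_l=0$, where
$\{i,j,k,l\}=\{1,2,3,4\}$. If one is defined over $K$, use Proposition \ref{line}.
Otherwise one is defined over a cubic field $K'$, and $X_{K'}$ satisfies (BM).

Let $V$ be the closure of the affine part of $X$ in $R_{A/K}\PP^1$. Geometrically it
is an integral divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$. The variety
$R_{K'/K}V_{K'}$ satisfies (BM): by corestriction of Brauer classes, the
Brauer--Manin set of $R_{K'/K}\tV_{K'}$ is contained in that of $\tV_{K'}$.

If three points of $(\PP^1)^4$ have distinct projections to each factor, they lie
on a unique curve that projects isomorphically to each factor. Its intersection
number with $V$ is 4. Let $W\subset R_{K'/K}V_{K'}$ be the open set of triples for
which this curve exists and meets $V$ in four distinct points. These points are
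smooth on $V$, and taking the fourth defines a $K$--morphism $\psi$ from $W$ to the
smooth locus of $V$. We show that the generic point $P\in V(k)$ lifts to
$W(k((s)))$. Then $W$ is non-empty, and Lemma \ref{retract} finishes the proof.

Use $PGL_2(A\otimes k)$ to move $P$ to $(\infty,\infty,\infty,\infty)$. The affine
equation $\Psi$ of $V_k$ then has no term $u_1u_2u_3u_4$. The coefficient of
$\prod_{j\ne i}u_j$ is non-zero, since the projection that forgets $u_i$ is
birational on $V$ and $P$ is generic. Rescaling as before, we get
$\Psi=e_3(u)+(\text{terms of lower degree})$.

Let $\theta$ generate $K'$ and $\xi$ generate $A$, with minimal polynomials $f$ and
$h$. For a unit $\delta$ of $A\otimes k[[s]]$,
\begin{equation}\label{hensel}
s^3N(\delta)\,\Psi\Big(\frac{t-\xi}{s\delta}\Big)=
\sum_i\delta_i\prod_{j\ne i}(t-\xi_j)+sR(\delta,s,t),
\end{equation}
where $R$ is a polynomial over $k$ of degree at most 2 in $t$. By Lagrange
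interpolation, the first term on the right is a linear isomorphism from $A$ onto
the polynomials of degree at most 3. It takes the value $f(t)$ at
$\delta=f(\xi)/h'(\xi)\in A^*$. By Hensel's lemma there is a unit $\delta$ for which
(\ref{hensel}) equals $f(t)$. The curve $t\mapsto(t-\xi)/(s\delta)$ then meets $V$ at
the three roots of $f$ and at $t=\infty$, which is $P$. Its point $t=\theta$ is the
required point of $W(k((s)))$.
\end{proof}

Call a cubic threefold \emph{exceptional} if its singular locus consists of six
conjugate points and some hyperplane cuts it in three conjugate planes with just
one point in common. That point is a $K$--point.

\begin{theorem}\label{all}
Let $X$ be a geometrically integral singular cubic threefold over $K$ that is not
a cone. If $X$ is not exceptional, then $X$ satisfies \textup{(BM)}.
\end{theorem}

\begin{proof}
Choose a Galois orbit $\Sigma\subset\Sing X$ of least size $d$, and let $\Lambda$ be
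its span. If $d=1$, then $X$ is rational. If $d=2$, then $\Lambda$ is a $K$--line in
$X$. If $d=3$, use (B). So assume that $d\ge4$. By Proposition \ref{line} we may
also assume that $X$ contains no $K$--line.

If $\dim\Lambda\le2$, then either $\Lambda\subset X$, or $X\cap\Lambda$ is a plane
cubic with at least four singular points and so contains a unique multiple line.
Either way there is a $K$--line. So $\dim\Lambda\ge3$, and Proposition \ref{four}
settles the case $d=4$.

Now let $d\ge5$. The singularities are then isolated. Indeed, a two--dimensional
singular locus would contain a $K$--plane, as in the proof of Proposition
\ref{line}. If it had dimension one, a general $K$--hyperplane would cut out a
normal cubic surface, and so between one and four singular points of $X$. Hence
$X$ has at most ten singular points, and $\Sigma=\Sing X$ if $d\ge6$.

Suppose that $\dim\Lambda=3$. A geometrically integral cubic surface has at most
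four singular points, unless its singular locus is a line. So $X\cap\Lambda$ is not
geometrically integral. As it contains no $K$--line, it consists of three conjugate
planes with just one common point $O$. Over $\barK$ the equation of $X$ is
\begin{equation}\label{three}
x_1x_2x_3+x_0q=0,
\end{equation}
where $\Lambda=\{x_0=0\}$ and $q$ is quadratic. The singular points in $\Lambda$ are
the zeros of $q$ on the three lines where the planes meet. The $K$--point $O$ is not
singular, so there are at most two on each line. The lines are conjugate, so $d=6$
and $X$ is exceptional.

There remains the case $\Lambda=\PP^4$.

If $d=5$, write $\PP^4=\PP(A)$ for a quintic field $A$, with $\Sigma$ the set of
coordinate points. The equation of $X$ is a combination of the monomials
$x_ix_jx_k$ with $i<j<k$. So $x\mapsto1/x$ is a $K$--birational map from $X$ to a
quadric, and (BM) holds.

If $d=6$, the unique linear relation between the points of $\Sigma$ involves all
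of them, as they are conjugate. So any five are independent. We may assume that
$X$ is everywhere locally soluble. Then it has a $K$--point by \cite{CLSS}, and one
in general position by (A). Lemma \ref{six} now produces a $K$--line.

If $d\ge7$, the singular points, which are all of the same type, are nodes. This
follows from the classification in \cite{V}; see the list in \cite[\S1]{CMTZ}. A
cubic threefold with exactly seven nodes contains two or three planes, and one
with eight contains five, each plane passing through four nodes
(\cite{FW}; see \cite[\S1]{CTZ}). As the nodes are conjugate, $d$ divides the
number of incident pairs (node, plane). But $7\nmid8$, $7\nmid12$ and $8\nmid20$, so
$d\ne7,8$.

The case $d=9$ is Theorem \ref{nine}. The case $d=10$ is in \cite[\S7]{SB}: the
smooth locus carries a torsor under a torus whose twists are birational to line
bundles over forms of the Grassmannian $G(2,6)$. These satisfy the Hasse principle
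and weak approximation, so (E) applies.
\end{proof}

On an exceptional cubic, $q$ has simple zeros on the three lines, so the singular
points are nodes. Completing the square in (\ref{three}) and translating the $x_i$
gives the affine equation in the introduction. Such a cubic contains a plane over
a cubic extension of $K$, but we know no analogue of the map $\psi$ for it.

\section{An aside: higher dimensions}

\begin{theorem}\label{higher}
Let $X\subset\PP^n$, $n\ge5$, be a cubic with $\dim\Sing X\ge n-4$. Then $X$ satisfies
\textup{(BM)}.
\end{theorem}

\begin{proof}
For a general hyperplane $H$, the section $X_H$ is geometrically integral and
$\Sing X_H=H\cap\Sing X$. It is not a cone. For a vertex would be a double point of
$X$ whose tangent cone contains $H$, and each double point excludes at most two
hyperplanes, while $\dim\Sing X<n$. The base locus of a general pencil of
hyperplane sections is geometrically integral, hence so is every member. By (D),
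Theorem \ref{all} and induction on $n$, it remains to treat the case where $n=5$
and the $K$--hyperplanes $H$ with $X_H$ exceptional are Zariski dense. We show that
$X$ then contains a $K$--line.

Work over $\barK$. The general $X_H$ has only nodes. Let $\Pi$ be a plane in it, and
choose coordinates with $\Pi=\{w_1=w_2=w_3=0\}$ and $H=\{w_3=0\}$. Modulo
$(w_1,w_2,w_3)^2$ the equation of $X$ is $\sum w_kq_k$, where the $q_k$ are quadratic
forms on $\Pi$. The scheme $q_1=q_2=0$ lies in the singular scheme of $X_H$, so it
consists of four distinct points. These are singular on $X$, so $q_3$ lies in the
span of $q_1,q_2$. After changing $w_1,w_2$ we can take $q_3=0$. A first order
deformation $w_k=\epsilon\ell_k$ of $\Pi$ in $X$ satisfies $\ell_1q_1+\ell_2q_2=0$,
whence $\ell_1=\ell_2=0$. So it stays inside the 3--space $w_1=w_2=0$.

Consider an irreducible component of the variety of planes in $X$ that has a
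member in every hyperplane. By what we have just seen, and generic smoothness, its
planes sweep out an irreducible threefold $D$. For general $H$ the surface
$D\cap H$ is integral and contains a plane, so $D$ is linear. The other components
have no member in a general hyperplane. Thus there is a finite Galois--stable set
of 3--spaces $D\subset X$ whose traces on a general $H$ are distinct and are all the
planes in $X_H$.

Now take a general $K$--hyperplane $H$ with $X_H$ exceptional. Its three conjugate
planes are the traces of three conjugate 3--spaces. The planes meet in a single
point and $H$ is general, so the 3--spaces meet in a line. This is a $K$--line in
$X$, and Proposition \ref{line} applies.
\end{proof}

\end{document}
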